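\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\calclayout
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
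\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tB}{{}^2\mathsf{B}_2}
\newcommand{\tG}{{}^2\mathsf{G}_2}
\newcommand{\tF}{{}^2\mathsf{F}_4}

\begin{document}
\title[The inductive Alperin--McKay--Navarro condition]{The inductive Alperin--McKay--Navarro condition for the Suzuki and Ree groups and for blocks with cyclic defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the inductive Alperin--McKay--Navarro condition for the simple Suzuki and Ree groups at every prime, and for every block with cyclic defect groups of an arbitrary finite group. In both cases the correspondences come from Morita equivalences over $\Qp$. They therefore also preserve local Schur indices, both of the characters themselves and of all characters above them.
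\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime and $b$ a $p$-block of a finite group $G$ with defect group $D$. The Alperin--McKay conjecture predicts a bijection between the height zero characters of $b$ and those of its Brauer correspondent in $N_G(D)$. Summing over the blocks of maximal defect gives the McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}. Navarro \cite{Nav04} refined both statements by the action of a group $\cH$ of Galois automorphisms. Turull \cite{Tur08,Tur13} asked in addition that Schur indices over $\Qp$ be preserved.

The McKay--Navarro conjecture was reduced to an inductive condition on simple groups in \cite{NSV}. This condition is known in defining characteristic \cite{Ruh21,Joh22} and for $p=2$ \cite{RS}; see \cite{RSST,Ruh26} for recent work on odd primes. Johansson \cite{Joh21} proved it for the Suzuki and Ree groups at all primes.

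The blockwise statement, the Alperin--McKay--Navarro conjecture, was recently reduced by Chen \cite{Chen} to a stronger inductive condition, called iAMN. Chen verified it for the simple groups with trivial multiplier, no outer automorphisms and Sylow subgroups of order $p$. Chen also verified it in defining characteristic for $\tB(q)$ with $q>8$ and $\tG(q)$ with $q>3$. Neither of the two inductive conditions involves Schur indices.

Our main result extends Johansson's theorem on the Suzuki and Ree groups to all blocks and to Schur indices.

\begin{theoremA}\label{thmA}
The iAMN condition holds for every prime $p$ and each of the simple groups
\[
\tB(2^{2n+1}),\quad \tG(3^{2n+1}),\quad \tF(2^{2n+1})\quad(n\ge1),\qquad \tG(3)',\quad \tF(2)'.
\]
The bijections can be chosen such that corresponding characters, and corresponding characters above them, have the same field of values and the same Schur index over $\Qp$.
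\end{theoremA}

Many blocks of these groups have cyclic defect groups, and for such blocks we need no assumption on the group. The block relation $\ge_b$ between $\cH$-triples is recalled in Section~\ref{seccond}.

\begin{theoremA}\label{thmB}
Let $N\unlhd A$ be finite groups, $b$ a $p$-block of $N$ with cyclic defect group $D$, and $c$ its Brauer correspondent in $N_N(D)$. There is an $(N_A(D)\times\cH)_b$-equivariant bijection $\Omega\colon\Irr(b)\to\Irr(c)$ such that the following holds for all $\chi\in\Irr(b)$ and $\psi=\Omega(\chi)$.
\begin{enumerate}[(i)]
\item $(A_{\chi^{\cH}},N,\chi)_{\cH}\ge_b(N_A(D)_{\psi^{\cH}},N_N(D),\psi)_{\cH}$.
\item For $N\le J\le NN_A(D)$, the resulting bijection $\Irr(J\mid\chi)\to\Irr(N_J(D)\mid\psi)$ preserves fields of values and Brauer classes, hence Schur indices, over $\Qp$.
\end{enumerate}
In particular, every non-abelian simple group with cyclic Sylow $p$-subgroups satisfies the iAMN condition for $p$.
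\end{theoremA}

Theorem~\ref{thmB} is a common refinement of several results on cyclic blocks. The inductive Alperin--McKay condition, without Galois action, is due to Koshitani and Sp\"ath \cite{KSa,KSb}. Galois action and Schur indices, without the overgroup $A$, were treated by Navarro \cite{Nav04} and Turull \cite{Tur08,Tur13}; see also \cite{KL}. Two further results are close to Theorem~\ref{thmA}. Farmar and Taylor \cite{FT} prove Turull's conjecture for finite reductive groups in defining characteristic, and Zhou \cite{Zhou} treats the analogous inductive condition for weights of the Suzuki and Ree groups.

Our methods build on earlier ones. We describe Clifford theory over $\Qp$ by semilinear actions, in the spirit of \cite{Tur09}, and we control blocks through Dade's ramification group \cite{Dad73}. The use of canonical extensions to overgroups of odd index follows \cite{NT} and \cite{Joh21}.

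The iAMN condition for all simple groups is not proved here. Nor do we consider the $3$-blocks of the groups of types $\mathsf A_2$, ${}^2\mathsf A_2$ and $\mathsf G_2$ that also occur in \cite{Joh21}.

\section{Preliminaries}
\subsection{Actions on characters and modules}
Let $\cO$ be the valuation ring of $\Qb$, with maximal ideal $\fm$ and residue field $k$, and let $\cG=\Gal(\Qb/\Qp)$. We fix an embedding $\Q^{\mathrm{ab}}\subseteq\Qb$. On every cyclotomic field of finite degree, $\cG$ and $\cH$ induce the same group, so we work with $\cG$. All our modules are defined over finite extensions of $\Qp$ or $\mathbb F_p$. Actions and cohomology of profinite groups are understood to be continuous.

Throughout, $N\unlhd A$ are finite groups and $b\in\cO N$ is a block with defect group $D$. We put
\[
H=N_A(D),\qquad M=N_N(D),\qquad C=C_N(D).
\]
The Brauer correspondent $c$ of $b$ in $M$ lies in $\cO C$, and its reduction is the image of $b$ under the Brauer homomorphism $\Br_D\colon(\cO A)^D\to kC_A(D)$. The central characters of $b$ and $c$ with values in $k$ satisfy
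\begin{equation}\label{eqbr}
\lambda_b(t)=\lambda_c(t')\quad\text{if } t\in Z(\cO N),\ t'\in Z(\cO M)\text{ and }\Br_D(t)=\Br_D(t').
\end{equation}

An element $a=(h,\sigma)\in H\times\cG$ acts on the group algebras of $N$, $M$ and $C$ by $\sum\alpha_gg\mapsto\sum\sigma(\alpha_g)hgh^{-1}$. Hence it acts on their blocks, modules and characters. An \emph{$a$-map} of a module $X$ is an additive bijection $f\colon X\to X$ with $f(rx)=a(r)f(x)$ for all $r$ in the group algebra. It exists if and only if $a$ fixes the isomorphism class of $X$.

Let $K$ be the group of all $x\in C_A(D)$ that fix $b$ and induce an inner automorphism of $\cO Nb$. It is normal in $(H\times\cG)_b$, it contains $C_A(N)$, and $K\cap M=C$. For $x\in K$ choose a unit $u_x$ of $\cO Nb$ inducing $x$. Let $u'_x$ be $c$ times the part of $u_x$ supported on $C$.

Since $u_x$ commutes with $D$, the reduction $\Br_D(u_x)$ of $u'_x$ is invertible, so $u'_x$ is a unit of $\cO Cc$. Since $x^{-1}u_x$ commutes with $N$, the element $x^{-1}u'_x$ commutes with $M$. Thus $u'_x$ induces $x$ on $\cO Mc$. Another choice of $u_x$ multiplies $u_x$ and $u'_x$ by central units $t$ and $t'$ with $\lambda_b(t)=\lambda_c(t')$, by \eqref{eqbr}. Nothing below depends on this choice.

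\subsection{The inductive condition}\label{seccond}
Let $\chi\in\Irr(b)$ and $\psi\in\Irr(c)$ be afforded by modules $V$ and $V'$ over $\Qb$, and put $Y=\Hom_{\Qb}(V',V)$.

\begin{definition}\label{defrel}
We write $\chi\approx\psi$ if $\chi$ and $\psi$ have the same stabilizer $\Sigma$ in $H\times\cG$ and there is an action of $\Sigma$ on $Y$ with the following properties. Every $a\in\Sigma$ acts as $y\mapsto fyf'^{-1}$ for some $a$-maps $f$ of $V$ and $f'$ of $V'$, and
\begin{enumerate}[(1)]
\item $m\in M$ acts as $y\mapsto mym^{-1}$;
\item $C_A(N)$ acts trivially;
\item $x\in K$ acts as $y\mapsto\varepsilon_xu_xyu_x'^{-1}$ for some $\varepsilon_x\in1+\fm$.
\end{enumerate}
\end{definition}

We will verify the following condition on $b$, where $\Irr_0$ denotes the characters of height zero.

\begin{condition}\label{cond}
For every finite group $A$ with $N\unlhd A$ there is an $(H\times\cG)_b$-equivariant bijection $\Omega\colon\Irr_0(b)\to\Irr_0(c)$ with $\chi\approx\Omega(\chi)$ for all $\chi$.
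\end{condition}

For $D=1$ the identity map has this property. If $Z(N)=1$, it suffices to consider $A=\Aut(N)$, since the actions can be pulled back along $A\to\Aut(N)$.

The relation $(A_{\chi^{\cH}},N,\chi)_{\cH}\ge_b(H_{\psi^{\cH}},M,\psi)_{\cH}$ of \cite[Definition 1.1]{Chen} requires that $\chi$ and $\psi$ have the same stabilizer in $H\times\cH$. It further requires associated projective representations $\mathcal P$ of $A_\chi$ and $\mathcal P'$ of $H_\psi$ over $\Q^{\mathrm{ab}}$ such that:
\begin{itemize}
\item their factor sets consist of roots of unity and agree on $H_\psi$;
\item they have the same scalars on $C_A(N)$;
\item twisting by an element of the common stabilizer multiplies both, up to similarity, by the same function;
\item for $N\le J\le A_\chi$, the bijection $\xi\mapsto\xi'$ from $\Irr(J\mid\chi)$ to $\Irr(J\cap H\mid\psi)$ given by $\mathcal Q\otimes\mathcal P\mapsto\mathcal Q\otimes\mathcal P'$ satisfies $\bl(\xi')^J=\bl(\xi)$.
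\end{itemize}
Here $\mathcal Q$ runs over the irreducible projective representations of $J/N$ with the inverse factor set. The remaining group-theoretic requirements hold by the Frattini argument. By the Clifford correspondence, $\xi\mapsto\xi'$ is then defined for all $N\le J\le NH$.

\begin{prop}\label{propimplies}
If $\chi\approx\psi$, then $(A_{\chi^{\cH}},N,\chi)_{\cH}\ge_b(H_{\psi^{\cH}},M,\psi)_{\cH}$. Moreover, for $N\le J\le NH$ and $\xi\in\Irr(J\mid\chi)$ we have $\Qp(\xi)=\Qp(\xi')$, and $\xi$ and $\xi'$ define the same class in the Brauer group of this field.
\end{prop}
\begin{proof}
Choose $\mathcal P$ over $\Q^{\mathrm{ab}}$ with a factor set of roots of unity \cite[Section 1]{NSV}. For $h\in H_\chi$ let $\mathcal P'(h)$ be the unique map such that $h$ acts on $Y$ as $y\mapsto\mathcal P(h)y\mathcal P'(h)^{-1}$. Then $\mathcal P'$ is associated with $\psi$ by (1) and has the same factor set as $\mathcal P$. It has the same scalars on $C_A(N)$ by (2). It differs by roots of unity from any associated projective representation with a factor set of roots of unity, so it can be written over $\Q^{\mathrm{ab}}$.

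Let $a=(h,\sigma)\in\Sigma$ act through $(f,f')$. Conjugation by $a$ turns the action of $g\in H_\chi$ into that of $hgh^{-1}$. Hence
\[
f\mathcal P(g)f^{-1}=\mu(g)\mathcal P(hgh^{-1}),\qquad f'\mathcal P'(g)f'^{-1}=\mu(g)\mathcal P'(hgh^{-1})
\]
with the same function $\mu$. This is the third requirement.

Let $X$ be the sum of an $N$-conjugacy class in a coset $Nh\subseteq A_\chi$, and let $X'$ be its part in $H$. Then $\mathcal P(X)$ and $\mathcal P'(X')$ are scalars $\omega,\omega'\in\cO$. We claim that $\omega\equiv\omega'\pmod\fm$.

If $Nh$ contains some $x\in K$, this follows from (3) and from \eqref{eqbr} applied to $t=Xx^{-1}u_x$ and $t'=X'x^{-1}u'_x$. In general, \eqref{eqbr} applied to $X^{|A|}$ and $X'^{|A|}$ shows that either $\omega,\omega'\in\fm$ or $Xb$ is invertible in $\cO A_\chi b$. In the second case $\Br_D(X)\ne0$, so $Nh$ contains some $x\in C_A(D)$. As the unit $Xb$ commutes with $N$, we get $x\in K$. This proves the claim.

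Now let $N\le J\le A_\chi$ and write a class sum of $J$ as $\sum_iX_i$, with $X_i$ an $N$-class sum in $Nh_i$. The central character of $\xi$ takes on it the scalar value $\sum_i\omega_i\mathcal Q(h_i)$. That of $\xi'$ takes the value $\sum_i\omega'_i\mathcal Q(h_i)$ on its part in $H$. Since $\mathcal Q$ can be written over $\cO$, these values are congruent. Thus $\bl(\xi')^J=\bl(\xi)$.

Finally let $N\le J\le NH$ and $J'=J\cap H$. The group
\[
\Xi=\{(nh,h,\sigma)\mid n\in N,\ h\in J',\ (h,\sigma)\in\Sigma\}
\]
has finite index in $J\times J'\times\cG$ and acts semilinearly on $Y$ by $y\mapsto n\cdot((h,\sigma)y)$. By Galois descent, the induced representation comes from a $\Qp[J\times J']$-module.

Inducing $Y$ from $\Xi\cap(J\times J')$ to $J\times J'$ gives the character $\sum_{\xi\in\Irr(J\mid\chi)}\xi\otimes\overline{\xi'}$. So the character of our module is the sum of the conjugates of this character, one for each Galois conjugate of the $J'$-orbit of $\chi$, or equivalently of $\psi$. It is thus the graph of a bijection. Therefore the module induces a Morita equivalence between the corresponding simple components of $\Qp J$ and $\Qp J'$.
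\end{proof}

Let $\hat G$ be the universal covering group of a non-abelian simple group $G$. We use the iAMN condition \cite[Definition 1.4]{Chen} with the normalizers $N_{\hat G}(D)$ as local subgroups. It asks, for non-central $D$, for an $\Aut(\hat G)_D\times\cH$-equivariant bijection between the height zero characters of the blocks with defect group $D$ and those of their Brauer correspondents. The bijection has to respect blocks and central characters. It also has to satisfy $\ge_b$ in the semidirect product with the relevant automorphisms, after the kernel of the central character is factored out.

\begin{lemma}\label{lemiamn}
Suppose that Condition~\ref{cond} holds for all blocks of all perfect central extensions of $G$ by $p'$-groups. If $p\nmid|Z(\hat G)|$, or if $G=\tB(8)$ and $p=2$, then $G$ satisfies the iAMN condition for $p$.
\end{lemma}
\begin{proof}
If $p\nmid|Z(\hat G)|$, then all characters of a block and of its Brauer correspondent lie over one character $\nu$ of $Z(\hat G)$. Apply Condition~\ref{cond} and Proposition~\ref{propimplies} to $\hat G/\ker\nu$ for one block in each orbit of $\Aut(\hat G)_D\times\cG$, and transport the bijection along the orbit.

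In the second case the only non-central defect groups are the Sylow $2$-subgroups $D$, and $Z(\hat G)\le D'$. So the characters of odd degree of $\hat G$ and $N_{\hat G}(D)$ are trivial on $Z(\hat G)$, and we apply Condition~\ref{cond} to $G$.
\end{proof}

\subsection{Schur indices}
We write $m(\chi)$ for the Schur index over $\Qp$ of an irreducible character $\chi$ of a finite group $X$. We use the following facts; see \cite[Chapter 10]{Isa}, \cite{Yam} and \cite{BS}.
\begin{itemize}
\item[(S1)] The index $m(\chi)$ divides the multiplicity of $\chi$ in any representation over $\Qp(\chi)$. In particular it divides $\chi(1)$.
\item[(S2)] It divides $p-1$ if $p$ is odd, and it divides $2$ if $p=2$. It is $1$ if $p\nmid|X|$.
\item[(S3)] The field $\Q(\chi)$ contains a root of unity of order $m(\chi)$.
\end{itemize}

\section{Character extensions}
We give two ways of constructing the action in Definition~\ref{defrel}. Throughout, $\chi\in\Irr(b)$ and $\psi\in\Irr(c)$.

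\subsection{Invariant extensions}
Assume that $\chi$ and $\psi$ have the same stabilizer $\Sigma$. Let $S$ be either $\Sigma$ or the preimage of a Sylow pro-$p$ subgroup of $\Sigma/M$. A \emph{split action} of $S$ on $V$ or $V'$ is an action by $a$-maps that extends the action of $M$. Split actions on both modules give an action on $Y$ with property (1).

Put $S_1=S\cap H$. Let $S_2$ be the image of $S$ in $H$, and let $L$ be the fixed field of the image of $S$ in $\cG$.

\begin{lemma}\label{lemsplit}
Suppose that $\chi$ has an $S$-invariant extension $\tilde\chi$ to $NS_1$ such that $\Ind^{NS_2}_{NS_1}\tilde\chi$ can be realized over $L$. Then $V$ has a split action of $S$ in which $S_1$ acts through $\tilde\chi$. The same holds for $\psi$, with $M$ in place of $N$.
\end{lemma}
\begin{proof}
In both cases $S_1$ is the stabilizer of $\chi$ in $S_2$. So if $U$ affords the induced character over $L$, the $\chi$-isotypic component of $\Qb\otimes_LU$ affords $\tilde\chi$. This component is stable under the maps $\sigma\otimes h$ with $(h,\sigma)\in S$.
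\end{proof}

\begin{lemma}\label{lemblock}
Suppose that $V$ and $V'$ have split actions of $\Sigma$. Let $x\in K$, and let $\tilde\chi$ and $\tilde\psi$ be the resulting extensions to $N\langle x\rangle$ and $M\langle x\rangle$. Then $x$ satisfies {\rm(3)} if $xM$ is a $p$-element or if $\bl(\tilde\psi)^{N\langle x\rangle}=\bl(\tilde\chi)$.
\end{lemma}
\begin{proof}
The elements $x^{-1}u_x$ and $x^{-1}u'_x$ are central in $\cO[N\langle x\rangle]$ and $\cO[M\langle x\rangle]$, and they have the same image under $\Br_D$. Let $\delta(x)\in k^\times$ be the residue of the quotient of the scalars by which they act. Then (3) says that $\delta(x)=1$. This holds if the blocks correspond. It also holds if $xM$ is a $p$-element, because $\delta$ is a homomorphism on $K/C$.
\end{proof}

Let $\iota\in\Gal(\Q^{\mathrm{ab}}/\Q)$ invert the roots of unity of odd order and fix those of $2$-power order. It need not lie in $\cH$.

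\begin{prop}\label{propodd}
Let $H/M$ be cyclic of odd order.
\begin{enumerate}[(a)]
\item If $\chi$ is fixed by $\iota$ and $m(\chi)=1$, then $V$ has a split action of $\Sigma$. The same holds for $\psi$.
\item If both characters have these properties and $C_A(N)=1$, then $\chi\approx\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Take $S=\Sigma$. The extensions of $\chi$ to $NS_1$ are permuted regularly by a group of odd order that is inverted by $\iota$. So exactly one of them, $\tilde\chi$, is fixed by $\iota$, and by uniqueness it is $\Sigma$-invariant.

The irreducible character $\xi=\Ind_{NS_1}^{NS_2}\tilde\chi$ is fixed by $\iota$, and $\Qp(\xi)=L$. By (S3), $m(\xi)$ is a power of $2$. On the other hand, $\xi$ occurs once in $\Ind_N^{NS_2}\chi$, so it can be realized over $L(\chi)$. This field has odd degree $|S_2:S_1|$ over $L$. Hence $m(\xi)=1$, and Lemma~\ref{lemsplit} applies.

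(b) Only (3) remains. Let $x\in K$ and $J=N\langle x\rangle$, and restrict the extensions from (a) to $J$ and $J\cap H$. The block $B=\bl(\tilde\psi)^J$ is defined and covers $b$ \cite[Theorem 9.28]{Nav98}. Galois automorphisms permute the blocks, viewed as sets of characters, and they commute with block induction by \cite[Corollary 6.4]{Nav98}. So $B$ is $\iota$-stable.

The extensions of $\chi$ in $B$ form an orbit of a subgroup of $\Irr(J/N)$, so their number is odd. One of them is therefore fixed by $\iota$, and it must be $\tilde\chi$. Now apply Lemma~\ref{lemblock}.
\end{proof}

\subsection{Obstruction classes}
Let $R\in\{N,M,C\}$. A \emph{test module} is a simple $\Qb R$-module or an indecomposable $kR$-module on which $b$ (if $R=N$) or $c$ (otherwise) acts as the identity. We denote simple modules also by their characters.

Let $S\le(H\times\cG)_b$ be a closed subgroup that fixes a test module $X$. Let $\mathcal E(X)$ be the group of pairs $(a,f)$ with $a\in S$ and $f$ an $a$-map of $X$. In characteristic $0$ we require the matrix of $f$ to have determinant in $\cO^\times$; this does not depend on the basis. Then $\mathcal E(X)$ is an extension of $S$ by $\cO^\times$. It has finite orbits on the $\cO R$-lattices in $X$, so it stabilizes such a lattice.

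Factoring out $1+\fm$ in characteristic $0$, or $1+J(\End_{kR}X)$ in characteristic $p$, gives an extension $\overline{\mathcal E}(X)$ of $S$ by $k^\times$.

Let $X$ and $X'$ be $S$-stable test modules, and assume $K\le S$. Each $x\in K$ has a lift to the Baer difference of $\overline{\mathcal E}(X)$ and $\overline{\mathcal E}(X')$, given by $u_x$ on $N$-modules and by $u'_x$ on the others. By \eqref{eqbr} this lift is independent of $u_x$. Hence it is multiplicative and $S$-equivariant, and we obtain a class
\[
\alpha'(X,X')\in H^2(S/K,k^\times).
\]
If both modules are modules for $N$ or $M$, and $M\le S$, then the elements of $M$ lift as well. The two lifts agree on $C$, and we obtain a class in $H^2(S/MK,k^\times)$, for which we use the same symbol. In either version,
\[
\alpha'(X,X'')=\alpha'(X,X')+\alpha'(X',X'').
\]

Similarly, suppose that $S\ge M$ fixes $\chi$ and $\psi$, and that these lie over the same character of $Z(N)$. In the Baer difference of $\mathcal E(\chi)$ and $\mathcal E(\psi)$, lift $M$ by its action and $S\cap C_A(N)$ by the identity maps. Projecting $\cO^\times\cong k^\times\times(1+\fm)$ to the second factor gives a class
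\[
\alpha_p(\chi,\psi)\in H^2\bigl(S/M(S\cap C_A(N)),\,1+\fm\bigr).
\]
These classes are additive in the same sense.

\begin{lemma}\label{lemobstr}
Suppose that $\chi$ and $\psi$ have the same stabilizer $\Sigma$ and lie over the same character of $Z(N)$. Assume that $\alpha'(\chi,\psi)$ vanishes on $\Sigma/MK$ and that $\alpha_p(\chi,\psi)$ vanishes for a Sylow pro-$p$ subgroup $S/M$ of $\Sigma/M$. Then $\chi\approx\psi$.
\end{lemma}
\begin{proof}
The group $1+\fm$ is uniquely divisible by all primes other than $p$. So restriction to a Sylow subgroup is injective, and $\alpha_p(\chi,\psi)$ vanishes for $\Sigma$. The Baer difference of $\mathcal E(\chi)$ and $\mathcal E(\psi)$ acts on $Y$, and it is the fibre product over $\Sigma$ of its quotients by $k^\times$ and by $1+\fm$. The two splittings therefore combine to an action with properties (1)--(3).
\end{proof}

If an extension by scalars acts semilinearly on a space of dimension $d$, with the scalars acting naturally, then taking determinants shows that $d$ annihilates its class. We use this in the next lemma and in Proposition~\ref{propexc}.

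\begin{lemma}\label{lemlink}
Let all modules below be $S$-stable test modules.
\begin{enumerate}[(a)]
\item If $S/M$ is a pro-$p$ group and $p\nmid\langle\chi_M,\psi\rangle$, then $\alpha_p(\chi,\psi)$ is defined and zero.
\item If a simple module $\varphi$ occurs exactly once in the reduction of a simple $\Qb R$-module $X$, then $\alpha'(X,\varphi)=0$.
\item If a $kR$-module $X$ has simple head $\varphi$, then $\alpha'(X,\varphi)=0$.
\item If a $kN$-module $X$ has vertex $D$ and Green correspondent $X'$, then $\alpha'(X,X')=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two characters agree on $Z(N)$ up to their degrees, as $\langle\chi_M,\psi\rangle\neq0$. The Baer difference acts on $\Hom_M(V',V)$, and the lifted subgroups act trivially. Take determinants.

(b), (c) In (b), replace $X$ by the reduction of an $\mathcal E(X)$-stable lattice. In both cases $\varphi$ is an isotypic component of a radical layer. So $a$-maps of $X$ induce $a$-maps of $\varphi$, compatibly with the lifts.

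(d) The module $X'$ occurs exactly once as a summand of $X_M$. Let $j$ and $\pi$ be an inclusion and a projection. Then $f\mapsto\pi fj$ takes $a$-maps to $a$-maps and is multiplicative modulo the radical of $\End_{kM}X'$. It induces an isomorphism $\overline{\mathcal E}(X)\cong\overline{\mathcal E}(X')$ that respects the lifts of $M$.

For $x\in K$, the element $u_x'^{-1}u_x-c$ commutes with $M$ and lies in the kernel of $\Br_D$. Its reduction is thus a sum of relative traces from subgroups of $M$ that do not contain $D$. As $X'$ has vertex $D$, it induces an endomorphism of $X'$ that lies in the radical. So the lifts of $K$ are respected too.
\end{proof}

\section{Blocks with cyclic defect groups}
In this section $D\ne1$ is cyclic and $A$ is arbitrary.

\subsection{Equivariant bijections}
We recall the facts we need from \cite{Dad66} and \cite[Chapter VII]{Feit}. Let $b_D$ be a block of $C$ covered by $c$. The group $E=M_{b_D}/C$ is cyclic of order $e\mid p-1$ and acts freely on the non-trivial elements of $\Lambda=\Irr(D)$. The block $b_D$ has a unique irreducible character $\theta_\lambda$ over each $\lambda\in\Lambda$. It is given by $\theta_\lambda(g)=\lambda(g_p)\theta_1(g_{p'})$ if $g_p\in D$, and it is zero otherwise. All $\theta_\lambda$ reduce to the same simple module.

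Let $\Lambda_1\le\Lambda$ be the subgroup of order $p$, and let
\[
\mathcal X=\{g\in N\mid\langle g_p\rangle=D\}\subseteq C.
\]
This is a trivial intersection set with normalizer $M$. For $\mu\in\Lambda_1$, the function $\theta_\lambda-\theta_{\lambda\mu}$ vanishes outside $\mathcal X$.

Call $\lambda$ \emph{regular} if $\lambda\ne1$ or $e=1$. For such $\lambda$ the character $\psi_\lambda=\Ind_C^M\theta_\lambda$ is irreducible. There are a sign $\varepsilon$ and characters $\chi_\lambda\in\Irr(b)$, indexed like the $\psi_\lambda$ by the $E$-orbits of regular elements, with
\begin{equation}\label{eqdade}
\chi_\lambda=\varepsilon\psi_\lambda\quad\text{on }\mathcal X.
\end{equation}

If $e=1$, these are all the characters of $b$ and $c$, and they reduce to simple modules. If $e>1$, they are the exceptional characters. Both Brauer trees have $e$ edges, and that of $c$ is a star with exceptional centre.

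If $e>1$ and $|D|=e+1$, then any vertex of the tree of $b$ may serve as the exceptional one. We choose it to be fixed by $(H\times\cG)_b$. This is possible because the group fixes the centre of the tree and inverts no edge. Indeed, adjacent characters have different degrees, since their sum is projective and $p$ is odd.

\begin{lemma}\label{lemexc}
The map $\chi_\lambda\mapsto\psi_\lambda$ is $(H\times\cG)_b$-equivariant.
\end{lemma}
\begin{proof}
The group permutes both families and stabilizes $\mathcal X$. By \eqref{eqdade}, it suffices to show that distinct characters $\psi_\lambda$ and $\psi_\nu$ differ on $\mathcal X$. As $e<p$, there is $\mu\in\Lambda_1$ such that $\lambda\mu$ is not $E$-conjugate to $\lambda$. Then $\langle(\psi_\lambda-\psi_\nu)_C,\theta_\lambda-\theta_{\lambda\mu}\rangle\ge1$.
\end{proof}

\begin{lemma}\label{lembrauer}
There is an $(H\times\cG)_b$-equivariant bijection $\varphi\mapsto\varphi'$ from $\IBr(b)$ to $\IBr(c)$ such that $\alpha'(\varphi,\varphi')$ vanishes on $(H\times\cG)_\varphi/MK$.
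\end{lemma}
\begin{proof}
Green's walk around the Brauer tree \cite{Gre} gives an orbit $X_1,\dots,X_e$ of the square of the Heller operator that consists of uniserial $kNb$-modules with pairwise distinct heads. As the tree has a non-exceptional leaf, some Heller translate of $X_1$ is simple. So all $X_i$ have vertex $D$ by \cite{Kno}.

Their Green correspondents $X_1',\dots,X'_e$ lie in $c$ and again form one orbit. The indecomposable $kMc$-modules are uniserial and are determined by head and length. The square of the Heller operator preserves the length. Hence the $X_i'$ are all the indecomposable modules of one length.

Both sets are therefore $(H\times\cG)_b$-stable, and sending the head of $X_i$ to that of $X_i'$ is an equivariant bijection. The class vanishes by Lemma~\ref{lemlink}(c) and (d).
\end{proof}

For $e>1$ we can now define $\Omega$. Put $\Omega(\chi_\lambda)=\psi_\lambda$. For a non-exceptional $\chi$, let $\varphi$ be the first edge on the path from $\chi$ to the exceptional vertex. Let $\Omega(\chi)$ be the non-exceptional character of $c$ with reduction $\varphi'$. This is an equivariant bijection.

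For $e=1$ we need one more observation.

\begin{lemma}\label{lemmult}
Let $e=1$. For each coset of $\Lambda_1$ in $\Lambda$ there is an integer $d$ such that $\langle(\chi_\lambda)_M,\psi_\nu\rangle=d+\varepsilon\delta_{\lambda\nu}$ for all $\lambda,\nu$ in this coset.
\end{lemma}
\begin{proof}
For $\lambda\ne\nu$ in the coset, $\psi_\lambda-\psi_\nu$ vanishes outside $\mathcal X$. So \eqref{eqdade} gives the formula with an integer $d=d_\lambda$ that may depend on $\lambda$.

The induced function $\Ind_M^N(\psi_\lambda-\psi_\nu)$ has norm $2$, so it equals $\varepsilon(\chi_\lambda-\chi_\nu)$. It agrees with $\psi_\lambda-\psi_\nu$ on all elements of $M$ with $p$-part in $D$, and $\psi_\lambda$ vanishes on the other elements. Taking the scalar product with $\psi_\lambda$ gives $d_\lambda+\varepsilon-d_\nu=\varepsilon$.
\end{proof}

If $e=1$ and $p$ is odd, put $\Omega(\chi_\lambda)=\psi_\lambda$. If $p=2$, let $\Omega(\chi_\lambda)$ be the unique $\psi_\nu$ with $\nu\in\lambda\Lambda_1$ that has odd multiplicity in $(\chi_\lambda)_M$. The two candidates are the characters that agree with $\pm\psi_\lambda$ on $\mathcal X$. By Lemmas~\ref{lemexc} and~\ref{lemmult}, $\Omega$ is an equivariant bijection in both cases.

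From now on let $\psi=\Omega(\chi)$, and let $\Sigma$ be the common stabilizer.

\subsection{The $p$-part of the obstruction}
\begin{prop}\label{propp}
The characters $\chi$ and $\psi$ lie over the same character of $Z(N)$, and $\alpha_p(\chi,\psi)=0$ for a Sylow pro-$p$ subgroup $S/M$ of $\Sigma/M$.
\end{prop}
\begin{proof}
First let $e=1$ and $\chi=\chi_\lambda$. By Lemma~\ref{lemlink}(a) we may assume that $p$ is odd and divides $d+\varepsilon$. Then $p\nmid d$. The pro-$p$ group $S/M$ permutes the $p$ characters $\psi_\nu$ with $\nu\in\lambda\Lambda_1$ and fixes one of them. So it fixes all of them, and also all the corresponding $\chi_\nu$.

For $1\ne\mu\in\Lambda_1$, consecutive terms of the sequence
\[
\chi_\lambda,\quad\psi_{\lambda\mu},\quad\chi_{\lambda\mu^2},\quad\psi_\lambda
\]
have multiplicity $d$. The claim follows from Lemma~\ref{lemlink}(a) and additivity.

Now let $e>1$, so that $p$ is odd. Choose $\sigma_0\in\cG$ that fixes the $p'$-roots of unity and raises the $p$-power roots of unity to the power $\omega$, where $\omega\in\mathbb Z_p^\times$ has order $e$. Then $\sigma_0$ fixes all Brauer characters and maps each $\theta_\lambda$ to an $E$-conjugate. So it fixes $\psi$, and hence $\chi$.

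The group $NS_1/N$ is a $p$-group, so $\sigma_0$ acts on $H^i(NS_1/N,\Qb^\times)$, for $i=1,2$, as multiplication by $\omega$. Since $\omega-1$ is a unit, $\chi$ has a unique $\sigma_0$-fixed extension $\tilde\chi$ to $NS_1$. Likewise $\psi$ has a unique $\sigma_0$-fixed extension $\tilde\psi$ to $S_1$. By uniqueness both are $S$-invariant.

The characters induced to $NS_2$ and $S_2$ have values in $L$. They can be realized over $L$ by (S2), because $\Gal(\Qb/L)$ is a pro-$p$ group. So Lemma~\ref{lemsplit} gives split actions of $S$.

The group $S\cap C_A(N)$ acts on $V$ and $V'$ by $\sigma_0$-fixed linear characters, which therefore have $p'$-order. They agree on $Z(N)$ because $c^N=b$. As $Z(N)$ has $p$-power index in $S\cap C_A(N)$, they are equal. Thus $S\cap C_A(N)$ acts trivially on $Y$, and the class vanishes.
\end{proof}

\subsection{The $p'$-part of the obstruction}
\begin{prop}\label{propexc}
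We have $\alpha'(\chi,\psi)=0$ on $\Sigma/MK$.
\end{prop}
\begin{proof}
Suppose that $e=1$ or that $\chi$ is non-exceptional. Then some $\Sigma$-stable $\varphi\in\IBr(b)$ occurs once in the reduction of $\chi$, and $\psi$ reduces to $\varphi'$. The claim follows from Lemma~\ref{lemlink}(b) and Lemma~\ref{lembrauer}.

Now let $e>1$ and $\chi=\chi_\lambda$. Here $\Sigma$ may fix no Brauer character of $b$, so we compare with $C$ instead. Let $S$ be the stabilizer of $\theta_\lambda$ in $H\times\cG$. Then $\Sigma=MS$, $S\cap M=C$ and $K\le S$. Hence $S/K\cong\Sigma/MK$, and we compute in $H^2(S/K,k^\times)$.

Since $b_DV'$ affords $\theta_\lambda$, we have $\alpha'(\psi,\theta_\lambda)=0$. It remains to show that $\alpha'(\chi,\theta_\lambda)=0$.

Choose $\mu\in\Lambda_1$ such that $\lambda\mu$ is not $E$-conjugate to $\lambda$. As $\Lambda$ is cyclic and $\lambda\ne1$, the character $\mu$ is a power of $\lambda$. So $S$ fixes $\theta_{\lambda\mu}$. By Lemma~\ref{lemlink}(b),
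\begin{equation}\label{eqsame}
\alpha'(\chi,\theta_\lambda)=\alpha'(\chi,\theta_{\lambda\mu}).
\end{equation}

For $\nu\in\{\lambda,\lambda\mu\}$ let $W_\nu$ be the reduction modulo $\fm$ of the lattice of $\cO C$-homomorphisms from an $\mathcal E(\theta_\nu)$-stable lattice to an $\mathcal E(\chi)$-stable lattice. By \eqref{eqdade},
\[
\dim W_\lambda-\dim W_{\lambda\mu}=\varepsilon.
\]
Both spaces are modules for the algebra $\mathcal R=bb_D(\cO N)^C$. The Brauer homomorphism maps $\mathcal R$ to the local algebra $Z(kCb_D)$, and so it defines a one-dimensional $\mathcal R$-module $k_1$.

A primitive idempotent $i\in\mathcal R$ belonging to any other simple module satisfies $\Br_D(i)=0$. If we multiply the lattice in $V$ by $i$, we thus obtain an $\cO C$-lattice none of whose summands has a vertex containing $D$. By Green's theorem on zeros of characters, its character vanishes on $\mathcal X$. Hence $\dim iW_\lambda=\dim iW_{\lambda\mu}$. It follows that the multiplicities $n_\nu$ of $k_1$ in $W_\nu$ satisfy $n_\lambda-n_{\lambda\mu}=\varepsilon$.

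The group $S$ normalizes $\mathcal R$ and fixes $k_1$. So the Baer difference of $\overline{\mathcal E}(\chi)$ and $\overline{\mathcal E}(\theta_\nu)$ acts on the direct sum of the $k_1$-isotypic components of the radical layers of $W_\nu$. This space has dimension $n_\nu$. The lift of $x\in K$ acts through $b_Du_xu_x'^{-1}\in\mathcal R$, whose Brauer image is the identity, so it acts trivially.

Taking determinants gives $n_\nu\alpha'(\chi,\theta_\nu)=0$. By \eqref{eqsame}, we get $\varepsilon\alpha'(\chi,\theta_\lambda)=0$.
\end{proof}

Lemma~\ref{lemobstr} and the last two propositions give the following.

\begin{theorem}\label{thmcyclic}
Condition~\ref{cond} holds for every block with cyclic defect groups.
\end{theorem}

Theorem~\ref{thmB} follows by Proposition~\ref{propimplies} and Lemma~\ref{lemiamn}. For its last assertion, recall that a group with cyclic Sylow $p$-subgroups has a Schur multiplier of order prime to $p$.

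\section{The Suzuki and Ree groups}
Let $G=\mathbf G^F$ be $\tB(q)$, $\tG(q)$ or $\tF(q)$, where $q=l^{2n+1}$ and $l\in\{2,3\}$ is the defining characteristic. Unless stated otherwise, $n\ge1$. Then $G$ is simple, and $\Aut(G)=G\rtimes\Phi$ for a cyclic group $\Phi$ of field automorphisms of odd order $2n+1$. The Schur multiplier is trivial except for $\tB(8)$ \cite{GLS}. We take $N=G$ and $A=\Aut(G)$. By Theorem~\ref{thmcyclic}, only blocks with non-cyclic defect groups need to be considered.

\subsection{Defining characteristic}
Let $B=U\rtimes T_0$ be a Borel subgroup of $G$. Then $B/U'\cong\AGL_1(q)^r$, where $r=2$ for $\tF(q)$ and $r=1$ otherwise, and $\Phi$ acts naturally on the factors. The only non-linear irreducible character of $\AGL_1(q)$ is afforded by the deleted permutation module. In particular, the Gelfand--Graev character $\Gamma$ of $G$ can be realized over $\Q$.

\begin{prop}\label{propdef}
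Condition~\ref{cond} holds for the $l$-blocks of $G$ and for the $2$-blocks of $\SL_2(8)$.
\end{prop}
\begin{proof}
The description above also applies to $\SL_2(8)$, with $p=2$ and $r=1$. Only the principal block has positive defect. For it we have $D=U$, $M=B$, $H=B\rtimes\Phi$ and $K\le C_A(U)\le U$. An equivariant bijection $\Irr_{p'}(G)\to\Irr(B/U')$ exists by \cite{Ruh21,Joh22}; see also \cite[Theorem A]{FT}. So it suffices to find split actions on both sides.

The module $V'$ is a tensor product of one-dimensional modules and deleted permutation modules. We let $(\Phi\times\cG)_\psi$ act on the former through $\cG$, and on the latter in the natural way. This gives a split action of $\Sigma=B\rtimes(\Phi\times\cG)_\psi$.

By counting, $\Irr_{p'}(G)$ consists of the $q^r$ semisimple characters. They are fixed by $\iota$, since the semisimple elements are real and have order not divisible by $4$. If $p=2$, then $m(\chi)=1$ by (S1) and (S2). If $p=3$, then $\chi$ has multiplicity $\pm1$ in the Alvis--Curtis dual $\Ind_U^G1-\Gamma$ of $\Gamma$, so again $m(\chi)=1$. Now Proposition~\ref{propodd}(a) applies.
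\end{proof}

\subsection{Equivariant bijections}\label{sectoral}
Let $p\ne l$ and let $D$ be non-cyclic. Then $G$ is a Ree group. Its blocks are known; see \cite{Ward,LM} for $\tG(q)$ and \cite{Mal90,An} for $\tF(q)$, together with \cite{BM,BMM} for the description by Lusztig series.

Either $b$ is the principal $2$-block of $\tG(q)$, or it is the principal $3$-block of $\tF(q)$, or it has the following form, which we call \emph{toral}. There is an $F$-stable maximal torus $\mathbf T$ such that $D$ is the Sylow $p$-subgroup of $T=\mathbf T^F$ and $M=N_G(\mathbf T)=T\rtimes W$. For $\theta\in\Irr(T)$ put
\[
\mathcal A_\theta=\{\chi\in\Irr(G)\mid\langle\chi,R_{\mathbf T}^{\mathbf G}(\theta)\rangle\ne0\},\qquad\mathcal B_\theta=\Irr(M\mid\theta).
\]
Both sets have $|\Irr(W_\theta)|$ elements and depend only on the $W$-orbit of $\theta$. Different orbits give disjoint sets. The sets $\Irr(b)=\Irr_0(b)$ and $\Irr(c)=\Irr_0(c)$ are the unions of the $\mathcal A_\theta$ and of the $\mathcal B_\theta$, over all $\theta$ with a given $p'$-part.

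The possibilities are listed below; compare \cite[Tables 4.2 and 4.3]{Joh21}. Here $G_8$ is the complex reflection group of order $96$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}
\hline
$G$&$p$&$|T|$&$W$&$W_\theta$\\ \hline
$\tG(q)$&$2$&$q+1$&$C_6$&$1$\\ \hline
$\tF(q)$&$3$&$(q+1)^2$&$\GL_2(3)$&$1,\ C_2$\\
&$3\ne p\mid q+1$&$(q+1)^2$&$\GL_2(3)$&$1,\ C_2,\ S_3,\ W$\\
&$p\mid q-1$&$(q-1)^2$&$D_{16}$&$1,\ C_2,\ W$\\
&$p\mid q\pm\sqrt{2q}+1$&$(q\pm\sqrt{2q}+1)^2$&$G_8$&$1,\ C_4,\ W$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{lemlocal}
Every $\psi\in\mathcal B_\theta$ is fixed by $\iota$ and by the stabilizer in $H\times\cG$ of the $W$-orbit of $\theta$. Moreover $m(\psi)=1$.
\end{lemma}
\begin{proof}
The automorphism $\iota$ inverts $\theta$, and so does the central involution of $W$. If $W_\theta=1$, then $\psi=\Ind_T^M\theta$ and $\psi_W$ contains $1_W$ exactly once, which proves the lemma. So let $G=\tF(q)$.

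The reflection subgroup $W_\theta$ has a normal complement in $W$. This is the kernel of the determinant for $C_2$ and $C_4$, and it is $Q_8$ for $S_3$. So every irreducible character of $W_\theta$ extends to $W$. Let $\hat\theta$ be the extension of $\theta$ to $TW_\theta$ that is trivial on $W_\theta$. Then
\[
\psi=\eta\cdot\Ind_{TW_\theta}^M\hat\theta
\]
for some $\eta\in\Irr(W)$ that is irreducible on $W_\theta$. It follows that $\langle\psi_W,\eta\rangle=1$.

If $p=3$, we can take $\eta$ linear of order at most $2$. Otherwise $p\nmid|W|$, and in the last three rows of the table $\eta$ has values in $\Q(\sqrt{-2})$, $\Q(\sqrt2)$ and $\Q(\sqrt{-1})$, respectively. These fields lie in $\Qp$, because $q$ is an odd power of $2$ and $p$ divides $q+1$, $q-1$ and $q^2+1$, respectively. In all cases $\eta$ is fixed by $\iota$ and can be realized over $\Qp$. Hence $m(\psi)=1$ by (S1).

In characteristic $2$, the Weyl group lifts to a subgroup of $\mathbf G$ that is centralized by the standard Frobenius map $F_2$. Identify $G$ with $\mathbf G^{wF}$ and $\mathbf T$ with the standard torus, for a suitable $w$ in this subgroup. Then $H=M\langle F_2\rangle$, and $F_2$ centralizes $W$. So $\langle F_2\rangle\times\cG$ and $\iota$ fix $\eta$ and commute with $\theta\mapsto\hat\theta$. As $\Ind_{TW_\theta}^M\hat\theta$ depends only on the orbit of $\theta$, the lemma follows.
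\end{proof}

The unipotent characters of $\tF(q)$ are fixed by all automorphisms. They are rational, with ten exceptions \cite{Mal90}, \cite[Section 4.5]{GM}. Eight of these have field of values $\Q(\sqrt{-1})$ and degree divisible by $q^2-1$. The other two have degree $q^2(q^4-1)^2/3$.

\begin{lemma}\label{lemglobal}
Every $\chi\in\mathcal A_\theta$ is fixed by $\iota$ and by the stabilizer in $H\times\cG$ of the $W$-orbit of $\theta$.
\end{lemma}
\begin{proof}
Let $a$ be $\iota$ or an element of this stabilizer. After composing with an element of $M$, we may assume that $a$ fixes $\theta$. Then $a$ permutes $\mathcal A_\theta$.

If $\theta=1$, then $\chi$ is a unipotent character of $\tF(q)$ of $p'$-degree. So either $\chi$ is rational, or it has values in $\Q(\sqrt{-1})$ and $p\mid q^2+1$. In both cases $a$ fixes it.

If $\theta\ne1$, then by Jordan decomposition the elements of $\mathcal A_\theta$ have distinct degrees unless $W_\theta\cong C_4$. In that case $p\equiv1\pmod4$, and $\theta$ determines an $F$-stable Levi subgroup $\mathbf L\supseteq\mathbf T$ with $\mathbf L^F=T_1\times\tB(q)$. Moreover $\chi=\pm R_{\mathbf L}^{\mathbf G}(\theta_{T_1}\otimes\nu)$ for a unipotent character $\nu$ of $\tB(q)$.

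Here $R_{\mathbf L}^{\mathbf G}$ does not depend on a parabolic subgroup, and it commutes with group and Galois automorphisms \cite[Section 3.3]{GM}. The character $\nu$ is fixed by all automorphisms of $\tB(q)$ and has values in $\Q(\sqrt{-1})$. Hence $a$ fixes $\chi$.
\end{proof}

\subsection{Schur indices of the global characters}
We use the following consequence of the Brauer--Witt method.

\begin{lemma}\label{lemwitt}
Let $p$ be odd and let $X$ be a finite group. Suppose that the normalizer of each subgroup of order $p$ lies in a subgroup all of whose irreducible characters have Schur index $1$ over $\Qp$. Then $m(\chi)=1$ for all $\chi\in\Irr(X)$.
\end{lemma}
\begin{proof}
Let $t\ne p$ be a prime. By Solomon's induction theorem \cite[Chapter 8]{Isa}, some multiple of $\chi$ by an integer prime to $t$ is an integral combination of characters $\Ind_Q^X(\chi_Q)$, with $Q$ a $t$-quasi-elementary subgroup. Such a $Q$ is a $p'$-group or normalizes a subgroup of order $p$. In both cases $\chi_Q$ can be realized over $\Qp(\chi)$. So $t\nmid m(\chi)$, and (S2) completes the proof.
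\end{proof}

\begin{prop}\label{propschur}
Let $G=\tF(q)$ with $q\ge2$, and let $p$ divide $q^4-1$. Then $m(\chi)=1$ for all $\chi\in\Irr(G)$.
\end{prop}
\begin{proof}
Let $Z\le G$ have order $p$. We check the hypothesis of Lemma~\ref{lemwitt}, using the local structure of $G$ from \cite{Shi,Mal91}.

Let $p\ge5$, so that we may assume $Z\le T$ for a torus $T$ in the table. If $C_G(Z)=T$, then $N_G(Z)\le T\rtimes W$ and Lemma~\ref{lemlocal} applies; its proof is also valid for $q=2$.

Otherwise $C_G(Z)=T_1\times X$, where $T_1$ is cyclic and $X$ is $\SL_2(q)$ or $\tB(q)$. In this case $N_G(Z)=C_G(Z)Z(W)$, and the cyclic $2$-group $Z(W)$ acts fixed point freely on $T_1$. Since $X$ has trivial centre and an outer automorphism group of odd order, we get
\[
N_G(Z)\cong(T_1\rtimes Z(W))\times X.
\]
The Frobenius group $T_1\rtimes Z(W)$ has trivial Schur indices by (S1), and so has $X$ by \cite{Jan,Gow}.

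Let $p=3$. Then $N_G(Z)=X\rtimes\langle\gamma\rangle$ with $X=\SU_3(q)$ and an involution $\gamma$. Let $U$ be a $\gamma$-stable Sylow $2$-subgroup of $X$. Let $\xi\in\Irr(N_G(Z))$ lie over $\xi_0\in\Irr(X)$. By (S2) it suffices to show that $m(\xi)$ is odd.

First assume that $\xi_0$ is not the cuspidal unipotent character. Then it is regular or semisimple. The non-trivial linear characters of $U$ form three orbits under the Borel subgroup, each of odd length $(q^2-1)/3$. If $\xi_0$ is regular, it contains one or three of these orbits, with multiplicity one. Otherwise it contains $1_U$ exactly once.

Hence $\langle(\xi_0)_R,1_R\rangle$ is odd for $R=U$ or for $R=U'$. Now $\xi$ either extends $\xi_0$ or is induced from it. In both cases one of the two linear characters of $R\langle\gamma\rangle/R$ has odd multiplicity in $\xi$, and (S1) applies.

The cuspidal unipotent character extends to $N_G(Z)$. Its restriction to $U$ is the sum of the $q-1$ irreducible characters of degree $q$, which are rational. One of them, $\rho$, is $\gamma$-stable. Exactly one extension of $\rho$ to $U\langle\gamma\rangle$ occurs in $\xi$, and it occurs once. So this extension has values in $\Q_3(\xi)$. It can be realized over this field by (S2), and (S1) applies again.
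\end{proof}

\subsection{Verification of the inductive condition}
\begin{prop}\label{propcross}
Condition~\ref{cond} holds for all $p$-blocks of $G$ with $p\ne l$.
\end{prop}
\begin{proof}
By Theorem~\ref{thmcyclic}, we are in one of the three cases of Section~\ref{sectoral}.

\emph{Toral blocks.} Choose any bijection $\mathcal A_\theta\to\mathcal B_\theta$ for one $\theta$ in each orbit of $(H\times\cG)_b$. By Lemmas~\ref{lemlocal} and~\ref{lemglobal}, these choices extend to an equivariant bijection $\Irr(b)\to\Irr(c)$, and all characters involved are fixed by $\iota$.

The local characters have Schur index $1$ by Lemma~\ref{lemlocal}. For $\tF(q)$ the same holds for the global characters by Proposition~\ref{propschur}. For $\tG(q)$ they are irreducible Deligne--Lusztig characters, so they occur once in $\Gamma$ and have Schur index $1$. Now apply Proposition~\ref{propodd}(b).

\emph{The principal $3$-block of $\tF(q)$.} Here $C_G(D)=Z(D)$, so $\Irr_0(b)=\Irr_{3'}(G)$ and $\Irr_0(c)=\Irr(M/D')$. The first set consists of six unipotent characters and of the three characters in the Lusztig series of an element of order $3$. The former are rational, and the latter have distinct degrees. So all nine are rational and $A$-invariant. They have Schur index $1$ by Proposition~\ref{propschur}.

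If $9\nmid q+1$, then $M\cong\SU_3(2).2$ \cite[proof of Proposition 5.1]{Joh21}, and $M/D'\cong3^2\rtimes SD_{16}$. Its irreducible characters are the seven characters of $SD_{16}$, a deleted permutation character of degree $8$, and the product of the latter with a linear character of order $2$.

If $9\mid q+1$, then $D=T_3\rtimes C_3$, where $T_3$ is the Sylow $3$-subgroup of the torus of order $(q+1)^2$. It is the only abelian maximal subgroup of $D$. Hence $M=T_3\rtimes(S_3\times C_2)$ and $M/D'\cong S_3\times S_3$.

In both cases $M/D'$ has nine irreducible characters. They have values in $\Q(\sqrt{-2})\subseteq\Q_3$ and Schur index $1$. They are $H$-invariant, since the outer automorphism group of $M/D'$ is a $2$-group and $|H:M|$ is odd. So any bijection is equivariant, and Proposition~\ref{propodd}(b) applies.

\emph{The principal $2$-block of $\tG(q)$.} Here $M\cong2^3\rtimes(7\rtimes3)$ can be chosen inside $C_G(\Phi)=\tG(3)$, so that $H=M\times\Phi$. Each of $b$ and $c$ has eight irreducible characters, all of odd degree and $\Phi$-invariant. On each side, four have values in $\Q_2$ and the other four generate $\Q_2(\sqrt{-3})$ \cite[proof of Proposition 5.1]{Joh21}. So there is an equivariant bijection.

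We have $A=GC_A(D)$, and $A/G$ is cyclic of odd order. By \cite{Alp}, every $\chi\in\Irr(b)$ has a unique extension $\tilde\chi$ in the principal block of $A$. By uniqueness it is $\Sigma$-invariant. Put $\tilde\psi=\psi\times1_\Phi$. Both extensions have odd degree, hence Schur index $1$. Lemma~\ref{lemsplit} gives split actions, and (3) follows from Lemma~\ref{lemblock} and Brauer's third main theorem.
\end{proof}

\subsection{Some explicit groups}
\begin{prop}\label{proptits}
Condition~\ref{cond} holds for all blocks of $G=\tF(2)'$.
\end{prop}
\begin{proof}
We have $A=\tF(2)$ and $|A:G|=2$, and we use the character tables in \cite{ATLAS}. The Sylow $13$-subgroups are cyclic. For $p\in\{2,3,5\}$, only the principal block has positive defect.

Property (3) is automatic. This follows from Lemma~\ref{lemblock} if $p=2$, and from $C_A(D)\le D$ otherwise. By Lemma~\ref{lemsplit} and (S1), it suffices to check three things:
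\begin{itemize}
\item there is an equivariant bijection $\Irr_{p'}(G)\to\Irr_{p'}(M)$;
\item the characters of $A$ and $H$ above these sets have Schur index $1$;
\item every invariant character in these sets has an extension with the same field of values over $\Qp$.
\end{itemize}

Let $p=5$. Then $H=5^2\rtimes G_8$ and $M=5^2\rtimes(C_4\circ\SL_2(3))$. On each side there are sixteen characters. Eight are invariant, and their extensions have values in $\Q(\sqrt{-1})\subseteq\Q_5$.

The other eight form four pairs, whose members are conjugate both under $H$ and under Galois automorphisms. For $G$ the pairs have degrees $26$, $624$, $702$, $2048$ and irrationalities $\sqrt{-2}$, $\sqrt3$, $\sqrt2$, $\sqrt{13}$. For $M$ they generate $\Q_5(\sqrt{-3})$. Each of these numbers generates the unramified quadratic extension of $\Q_5$, so there is an equivariant bijection. The Schur indices are $1$ by Proposition~\ref{propschur} and the proof of Lemma~\ref{lemlocal}.

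Let $p=3$. Then $H/D'\cong3^2\rtimes SD_{16}$ and $M/D'\cong3^2\rtimes D_8$. On each side there are nine characters, three of them invariant. These characters and all characters above them have values in $\Q_3$. The Schur indices are $1$ by Proposition~\ref{propschur} and the proof of Proposition~\ref{propcross}.

Let $p=2$. Then $G$ has eight irreducible characters of odd degree, all $A$-invariant. Four are rational, and four have field of values $\Q(\sqrt{-1})$. Each has a unique extension with trivial determinant, so both of its extensions have the same field as it has.

The groups $M=D$ and $H$ are self-normalizing Sylow subgroups of $G$ and $A$. The McKay--Navarro conjecture for $p=2$ \cite{RS}, applied to $G$ and to $A$, shows that $M/M'\cong C_4\times C_2$ and $H/H'\cong C_4\times C_2\times C_2$. Hence $M/M'$ embeds in $H/H'$ as a direct factor. This gives the bijection and the extensions. All degrees are odd, so the Schur indices are $1$.
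\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lemiamn} and Proposition~\ref{propimplies}, it suffices to verify Condition~\ref{cond} for the perfect central extensions of the listed groups by $p'$-groups. Only $\tB(8)$ has a non-trivial multiplier, namely $C_2\times C_2$.

For odd $p$, the covering groups of $\tB(8)$ and the group $\tG(3)'\cong\SL_2(8)$ have cyclic Sylow $p$-subgroups, so Theorem~\ref{thmcyclic} applies. All other cases are covered by Propositions~\ref{propdef}, \ref{propcross} and~\ref{proptits}.
\end{proof}

\end{document}
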